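\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Modulational instability in quadratic nonlinear materials with arbitrary domain structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no grating with a positive density of well-separated domain walls, periodic or not, can remove the transverse modulational instability of a quadratic nonlinear material. Every nonzero plane wave, at any intensity and phase mismatch, has exponentially growing modes in every sufficiently high octave of the transverse frequency $\nu$. For step gratings the octave-averaged gain is at least a constant times $\nu^{-12}$, and this exponent is optimal. The leading $\nu^{-4}$ term of the averaged spectrum is an explicit sum over the walls. The instability survives rounding of the walls and occurs for a generic smooth periodic grating.
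\end{abstract}

\maketitle

Small ripples on a uniform nonlinear wave can draw energy from it and grow exponentially. This modulational instability (MI) was recognized early in both water waves and optics \cite{early}. It decides whether a broad light beam breaks into filaments, and whether the beam can serve as the background of a dark soliton.

In a homogeneous quadratic ($\chi^{(2)}$) material, stationary plane waves made of a fundamental and its second harmonic (SH) are transversely unstable \cite{TF}, unless a defocusing Kerr effect intervenes \cite{ABK}. Quasi-phase-matching (QPM) gratings offer much more freedom, since their domains can be arranged periodically, quasi-periodically or at random \cite{QPM}. It is natural to ask whether some arrangement suppresses MI.

Corney and Bang addressed this question for periodic square gratings \cite{CB1,CB2}. In their Floquet computations the low-frequency gain could vanish, but narrow high-frequency bands always remained, and they concluded that the instability is never fully removed. They later derived approximate formulas for a series of such bands, for nearly phase-matched waves in a short-period grating \cite{CB3}. To our knowledge these are still the strongest results on the question. They do not exclude exceptional stable parameter values, and they cover neither aperiodic gratings nor waves that fail to repeat with the grating. Exact band calculations exist for layered and kicked Kerr media \cite{Kerr}, where the background intensity is constant. In a quadratic medium the background itself obeys a driven nonlinear system with no general closed-form solution.

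Here we prove that MI persists, with no assumption of periodicity, weak coupling or phase matching, and we find the fastest rate at which the gain can decay with frequency. After averaging over frequency, the interference between domain walls drops out and each wall contributes a nonnegative amount. We then show that no state of the background can cancel that amount.

Two ideas come from spectral theory. The first is that absence of growth at high energies forces smooth coefficients, as is known for Schr\"odinger operators and reflectionless Dirac operators \cite{smooth}. The second is Herman's use of analyticity to average a product of matrices over an inserted rotation, which Avila and Bochi made exact and Sadel extended to pseudo-unitary matrices \cite{HAB}. Our average is over a window of the physical frequency, and we derive the required formula directly.

We use the lossless paraxial model of Ref.~\cite{CB1} for the fundamental and SH envelopes,
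\begin{equation}
\begin{aligned}
i\partial_zE_1+\tfrac12\partial_x^2E_1+\alpha_1(z)E_1+\chi(z)E_1^*E_2e^{i\beta z}&=0,\\
i\partial_zE_2+\tfrac14\partial_x^2E_2+2\alpha_2(z)E_2+\chi(z)E_1^2e^{-i\beta z}&=0,
\end{aligned}
\label{model}
\end{equation}
with mismatch $\beta$, real linear gratings $\alpha_j$ and real nonlinear grating $\chi$. Put $w=E_1e^{-i\int_0^z\alpha_1}$ and $v=E_2e^{-2i\int_0^z\alpha_2}$. The material then enters only through
\[
f(z)=\chi(z)\,e^{i\int_0^z\Delta},\qquad \Delta=\beta+2\alpha_2-2\alpha_1 .
\]
A tilt can be removed by Galilean invariance, so by a plane wave we mean any solution of
\begin{equation}
w'=ifw^*v,\qquad v'=if^*w^2,
\label{plane}
\end{equation}
where a prime denotes $d/dz$. The intensity $I=|w|^2+|v|^2$ is conserved. We write $\lambda=\sqrt I\,\sup|\chi|$.

A \emph{domain grating} has walls $0=z_0<z_1<\cdots$ with $z_{j+1}-z_j\ge\ell>0$. Between the walls $\chi$ and $\Delta$ are smooth, and they and each of their derivatives are bounded uniformly in $z$. Let $[\,\cdot\,]$ denote the jump at a wall. A wall has \emph{order} $0$ and \emph{strength} $\delta>0$ if $|[f]|\ge\delta$. It has order $m\ge1$ and strength $\delta$ if $f,\dots,f^{(m-1)}$ are continuous there, $|[f^{(m)}]|\ge\delta$ and $|f|\ge\delta$. A step in $\chi$ has order $0$. A step in $\Delta$ alone, where $\chi\ne0$, has order $1$. We consider crystals $0\le z\le L$ with $L=z_M$, $M\ge1$.

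To test stability we add $p_1e^{-i\nu x}+q_1^*e^{i\nu x}$ to $w$ and $\sqrt2\,(p_2e^{-i\nu x}+q_2^*e^{i\nu x})$ to $v$. With $s=\nu^2$, the linearized equations are
\begin{equation}
ip'=(sA-H)p-Bq,\qquad -iq'=(sA-H^T)q-B^*p,
\label{lin}
\end{equation}
\[
A=\begin{pmatrix}\frac12&0\\0&\frac14\end{pmatrix},\quad
H=\begin{pmatrix}0&c^*\\c&0\end{pmatrix},\quad
B=\begin{pmatrix}b&0\\0&0\end{pmatrix},\quad
b=fv,\quad c=\sqrt2f^*w .
\]
We will also use Eq.~(\ref{lin}) for negative and complex $s$. It implies
\begin{equation}
(|q|^2-|p|^2)'=-2\,{\rm Im}\,s\;(p^\dagger Ap+q^\dagger Aq).
\label{flux}
\end{equation}
For real $s$ the transfer matrix from $0$ to $L$ therefore belongs to $U(2,2)$. Its singular values are $e^{\pm\theta_1},e^{\pm\theta_2}$, with $0\le\theta_2\le\theta_1\le\lambda L$. The block $D$ that maps $q$ to $q$ has singular values $\cosh\theta_1$ and $\cosh\theta_2$. We define the logarithmic amplification and the gain by
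\begin{equation}
F(s)=\ln|\det D|,\qquad g(s)=\limsup_{L\to\infty}\theta_1/L .
\end{equation}
Note that $0\le F\le2\theta_1\le2\lambda L$, and that $g>0$ means that some perturbation has a positive upper exponential growth rate. For a periodic wave in a periodic grating, $g$ is the Floquet gain of Ref.~\cite{CB1}. In that case $F/L\to g+g_2$, where $g_2\in[0,g]$ is the growth rate of the second multiplier.

Fix an even kernel $\varphi\ge0$ of unit integral, obtained by squaring the Fourier transform of a smooth, real, even function supported in $[-\ell/8,\ell/8]$. It is entire, and for every $k$
\begin{equation}
|\varphi(t)|\le C_k\,e^{\ell|{\rm Im}\,t|/4}(1+|t|)^{-k}.
\label{kernel}
\end{equation}
The average $\langle F\rangle(s)=\int\varphi(t-s)F(t)\,dt$ has a resolution of order $1/\ell$ in $\nu^2$. Let $I$ range over any compact subset of $(0,\infty)$. Constants may depend on this set, on $\ell$, $\varphi$, $m$, $\delta$ and on the bounds for the grating. They never depend on $L$, on the wall positions or on the plane wave. Our results are as follows.

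\emph{Theorem 1.} Suppose that $n$ interior walls have order $m$ and strength $\delta$, and let $r=\max(3,m+2)$. There is $C_0>0$ such that, for every plane wave and all large $S$,
\begin{equation}
\frac1{3S}\int_S^{4S}F\,ds\ \ge\ C_0\,nS^{-2r}-CLS^{-2r-1}.
\label{finite}
\end{equation}
If $\rho=\limsup_{M\to\infty}n/L>0$, then for all $S$ beyond a threshold that also depends on $\rho$,
\begin{equation}
\frac1{3S}\int_S^{4S}g\,ds\ \ge\ \tfrac14C_0\,\rho\,S^{-2r}.
\label{nogo}
\end{equation}
For steps $r=3$, and this exponent cannot be improved in general.

\emph{Theorem 2.} For every domain grating and every plane wave, as $\nu\to\infty$,
\begin{equation}
\langle F\rangle(\nu^2)=\frac1{2\nu^4}\sum_{j=0}^M[\chi]_j^2\,|E_2(z_j)|^2+O(L\nu^{-6}),
\label{tail}
\end{equation}
where the jumps at the two faces are computed with $\chi=0$ outside the crystal.

\emph{Theorem 3.} (a) Let a domain grating have a wall of order $m$ and strength $\delta$ in every interval of some fixed length. For each large $S$ there is $\epsilon>0$ such that $\int_S^{4S}g\,ds>0$ for every plane wave, in the chosen intensity range, of every bounded measurable grating $(\tilde\chi,\tilde\Delta)$ with $\sup|\tilde\chi|\le\sup|\chi|+1$ and
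\[
\int_z^{z+1}\big(|\tilde\chi-\chi|+|\tilde\Delta-\Delta|\big)\le\epsilon\quad\text{for all }z\ge0.
\]
(b) Among the $C^\infty$ gratings $(\chi,\Delta)$ of a given period there is a dense $G_\delta$ set for which every nonzero plane wave has $g>0$ at arbitrarily large $\nu$.

We start from the solutions of Eq.~(\ref{lin}) with $p(0)=0$. For ${\rm Im}\,s\le0$, Eq.~(\ref{flux}) gives $|q|^2-|p|^2\ge|q(0)|^2$. Hence $D$ is invertible and $p=Rq$, where the matrix $R(z,s)$ is analytic in $s$ and $\|R\|<1$. We use $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Frobenius norm. The matrix $R$ is symmetric and satisfies
\begin{equation}
iR'=s(AR+RA)-HR-RH^T-B-RB^*R,\qquad R(0)=0 .
\label{ric}
\end{equation}

Below the real axis this equation forgets its initial data. Let ${\rm Im}\,s=-\eta\le0$. Suppose that $\|\tilde R\|\le1$ and that $\tilde R$ satisfies the differential equation in (\ref{ric}) on $[z-\ell,z]$, up to a residual of size at most $\varepsilon$. Up to that residual, $X=R-\tilde R$ obeys
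\[
iX'=s(AX+XA)-HX-XH^T-RB^*X-XB^*\tilde R .
\]
Since $A\ge\frac14$ and $H$ is Hermitian, $|X|'\le(2\lambda-\eta/2)|X|+\varepsilon$. Therefore
\begin{equation}
|R(z)-\tilde R(z)|\le C\,(e^{-\eta\ell/2}+\varepsilon).
\label{forget}
\end{equation}

Inside each domain we construct the adiabatic approximation $Y=\sum_{k=1}^NY_k(z)s^{-k}$ from
\begin{equation}
\begin{aligned}
AY_1+Y_1A&=B,\\
AY_{k+1}+Y_{k+1}A&=iY_k'+HY_k+Y_kH^T+\sum_{l=1}^{k-1}Y_lB^*Y_{k-l}.
\end{aligned}
\label{rec}
\end{equation}
The map $X\mapsto AX+XA$ multiplies the $11$, $12$ and $22$ entries by $1$, $\frac34$ and $\frac12$, so the recursion is uniquely solvable. In particular,
\begin{equation}
Y_1=\begin{pmatrix}b&0\\0&0\end{pmatrix},\quad
Y_2=\begin{pmatrix}ib'&\frac43cb\\ \frac43cb&0\end{pmatrix},\quad
(Y_3)_{12}=\tfrac{16}9i(cb)'+\tfrac43icb' .
\label{coeff}
\end{equation}
By Eq.~(\ref{plane}), each $Y_k$ is a polynomial in $w$, $v$, $f,\dots,f^{(k-1)}$ and their conjugates, and so is uniformly bounded. For large $|s|$ we thus have $\|Y\|\le\frac12$, and $Y$ solves the Riccati equation with residual $O(|s|^{-N})$. We set $Y=0$ outside the crystal and write $Y_j^\pm=Y(z_j\pm0)$.

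To compare $R$ with $Y$ at real $s$ we introduce
\begin{equation}
\Gamma(R,Y)=\ln|\det(1-Y^\dagger R)|-\tfrac12\ln\det(1-R^\dagger R)-\tfrac12\ln\det(1-Y^\dagger Y).
\end{equation}
We need three properties of this function.

First, Eq.~(\ref{flux}) gives $D^\dagger(1-R^\dagger R)D=1$, so $F=\Gamma(R(L),0)$.

Second, $\Gamma$ is constant when both arguments solve the Riccati equation exactly. Indeed, let $(RQ_R,Q_R)$ and $(YQ_Y,Q_Y)$ be corresponding matrix solutions of Eq.~(\ref{lin}). Then $Q_Y^\dagger(1-Y^\dagger R)Q_R$ is conserved, as are the analogous products for the pairs $(R,R)$ and $(Y,Y)$, and the determinants of $Q_R$ and $Q_Y$ cancel in $\Gamma$. Moreover, the derivative of $\Gamma$ with respect to $Y$ is bounded for $\|Y\|\le\frac12$, \emph{uniformly} in $\|R\|<1$. For the adiabatic $Y$ we therefore have $d\Gamma/dz=O(s^{-N})$ inside the domains, however large the accumulated amplification.

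Third, Hua's identity \cite{Hua}, which can be checked by expansion, reads
\[
(1-R^\dagger Y)(1-Y^\dagger Y)^{-1}(1-Y^\dagger R)=1-R^\dagger R+(R-Y)^\dagger(1-YY^\dagger)^{-1}(R-Y).
\]
Taking determinants, and using $Y_j^\pm=O(s^{-1})$, we find
\begin{equation}
\Gamma_j:=\Gamma(Y_j^-,Y_j^+)=\tfrac12|Y_j^+-Y_j^-|^2\,\big(1+O(s^{-2})\big)\ge0 .
\label{wall}
\end{equation}

Now follow $\Gamma(R,Y)$ through the crystal. It is zero before the entrance face and equals $F$ after the exit face. Its jump at $z_j$ is $\Gamma_j+{\rm Re}\,h_j$, where
\[
h_j=\psi_j(R(z_j))-\psi_j(Y_j^-),\qquad
\psi_j(X)={\rm tr}\ln(1-Y_j^{+\dagger}X)-{\rm tr}\ln(1-Y_j^{-\dagger}X),
\]
and the logarithms are defined by their power series. Thus
\begin{equation}
F=\sum_{j=0}^M(\Gamma_j+{\rm Re}\,h_j)+O(Ls^{-N}).
\label{tele}
\end{equation}

The terms $h_j$ contain the interference between walls, and we now show that they average out. Clearly $h_0=0$. For $j\ge1$, fix an integer $K\ge3$ and take $N=2K$. For large real $s$ consider the rectangle
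\[
|{\rm Re}\,t-s|\le s/2,\qquad -(4K/\ell)\ln s\le{\rm Im}\,t\le0 .
\]
Continue $Y^\dagger$ into it as $\sum_kY_k^\dagger t^{-k}$, which has norm at most $\frac12$. Then $h_j(t)$ is analytic and bounded there, and $|h_j|\le C|R(z_j)-Y_j^-|$.

On the bottom side, Eq.~(\ref{forget}) with $\tilde R=Y$ gives $h_j=O(s^{-2K})$, while the exponential factor in Eq.~(\ref{kernel}) is only $s^K$. On the vertical sides $\varphi(t-s)$ decays faster than any power of $s$. By Cauchy's theorem, the integral of $\varphi(t-s)h_j(t)$ along the top side is $O(s^{-K})$. There are at most $2L/\ell$ walls, and the real range $|t-s|>s/2$ is negligible because $F\le2\lambda L$. Averaging Eq.~(\ref{tele}) therefore gives our central formula,
\begin{equation}
\langle F\rangle(s)=\sum_{j=0}^M\int_{s/2}^{3s/2}\varphi(t-s)\,\Gamma_j(t)\,dt+O(Ls^{-K}).
\label{master}
\end{equation}
Equations (\ref{coeff}) and (\ref{wall}) give $\Gamma_j(t)=|[b]_j|^2/(2t^2)+O(t^{-3})$, and $|[b]_j|=|[\chi]_jE_2(z_j)|$. Taking $K=3$ proves Theorem 2.

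The leading term vanishes if the SH has a node at every wall, or if $\chi$ is continuous. For Theorem 1 we must show that no background can hide a wall at higher orders. We claim that at each wall of order $m$ and strength $\delta$,
\begin{equation}
\sum_{k=1}^r|[Y_k]|^2\ge C_1>0 .
\label{nondeg}
\end{equation}
The sum depends continuously on $w$, $v$ and finitely many one-sided derivatives of $f$. These data range over a compact set, so it suffices to show that the sum never vanishes.

Consider first $m=0$. If $v\ne0$, then $[Y_1]_{11}=[f]v\ne0$. If $v=0$, then $|w|^2=I>0$, $b=0$ and $b'=i|f|^2w^2$. Equation (\ref{coeff}) gives
\[
[Y_3]_{12}=-\tfrac{28\sqrt2}{9}\,\big[\,|f|^2f^*\big]\,w^3 .
\]
This is nonzero because the map $f\mapsto|f|^2f^*$ is injective.

Next let $m\ge1$. Induction in Eq.~(\ref{rec}) shows that $Y_k$ is a homogeneous polynomial of weight $k$, when the $l$th derivatives of $b$, $c$ and their conjugates have weight $l+1$. It also shows that every term of $(Y_k)_{12}$ has at least two factors. Hence $(Y_k)_{11}$ equals $i^{k-1}b^{(k-1)}$ plus terms with at least three factors, which contain derivatives of order at most $k-3$. Across the wall $f$, $b$ and $c$ are $C^{m-1}$, while $w$ and $v$ are $C^m$. It follows that
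\[
[Y_{m+1}]_{11}=i^m[f^{(m)}]\,v,\qquad [Y_{m+2}]_{11}=i^{m+1}[b^{(m+1)}].
\]
The first jump is nonzero unless $v=0$. When $v=0$, the Leibniz rule and Eq.~(\ref{plane}) give
\[
[b^{(m+1)}]=iw^2\big((m+1)f^*[f^{(m)}]+f\,[f^{(m)}]^*\big),
\]
whose modulus is at least $mI\delta^2$. This proves Eq.~(\ref{nondeg}).

Different powers of $s$ might still cancel at particular frequencies, so we integrate once more. Take $K=2r+1$ and define $\mathcal F=S^{-1}\int_{2S}^{3S}\langle F\rangle\,ds$. For any bounded grating, positivity of $F$ and the decay of $\varphi$ give
\begin{equation}
S^{-1}\int_S^{4S}F\,ds\ \ge\ \mathcal F-C\lambda LS^{-K}.
\label{leak}
\end{equation}
For large $S$ and $t\in[2S,3S]$ we have $\int_{2S}^{3S}\varphi(t-s)\,ds\ge\frac14$. Equations (\ref{wall}) and (\ref{master}) then yield
\[
\mathcal F\ge\frac1{16}\sum_j\int_2^3\Big|\sum_{k=1}^N[Y_k]_j\,S^{-k}u^{-k}\Big|^2du-CLS^{-K}.
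\]
The functions $u^{-1},\dots,u^{-N}$ are linearly independent on $[2,3]$, so their Gram matrix is positive definite. Each integral is therefore at least a constant times $\sum_k|[Y_k]_j|^2S^{-2k}$. By Eq.~(\ref{nondeg}),
\begin{equation}
\mathcal F\ge3C_0\,nS^{-2r}-CLS^{-2r-1}
\label{lower}
\end{equation}
for some $C_0>0$. Together with Eq.~(\ref{leak}) this proves Eq.~(\ref{finite}). Since $F/L$ is bounded and $g\ge\limsup F/(2L)$, the reverse Fatou lemma gives Eq.~(\ref{nogo}). Optimality is shown by the second example below.

Our first example is a periodic wave in a square grating. Dividing Eq.~(\ref{tail}) by $L$ and letting $L\to\infty$ gives
\begin{equation}
\langle g+g_2\rangle=\frac{J}{2\nu^4}+O(\nu^{-6}),
\label{per}
\end{equation}
where $J$ is the sum of $[\chi]^2|E_2|^2$ over the walls, per unit length. This resembles Porod's law for weak scattering from sharp interfaces \cite{Porod}, but it holds for arbitrarily large amplification. For $\chi=\pm1$ with grating wave number $\kappa>0$ and a nearly constant SH intensity, the leading term is $2\kappa|E_2|^2/(\pi\nu^4)$. The approximate overtones of Ref.~\cite{CB3} provide a check. They lie near $s=2k\kappa$, with heights $\gamma_k=2|E_2|/((2k+1)\pi)$ and areas $\pi\gamma_k^2$ in the variable $s$. The mean gain $\pi\gamma_k^2/(2\kappa)$ agrees with our result at large $k$.

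The second example hides the walls as well as is possible. Take constant $\Delta\ne0$ and $\chi=\pm\chi_0$, and launch only the fundamental. In the first domain, $u=|v|^2$ obeys the classical equation \cite{ABDP}
\[
u'^2=4\chi_0^2\,u(I-u)^2-\Delta^2u^2 .
\]
The right-hand side has simple zeros at $0$ and at a point of $(0,I)$, so $v$ returns to zero after a finite distance. Reverse $\chi$ at each return. The grating is then periodic, and so is the wave, up to phases. At every interior wall $b=0$ and $b'=i\chi_0^2w^2$ is continuous, so $[Y_1]=[Y_2]=0$ and $\Gamma_j=O(s^{-6})$. Equation (\ref{master}) with $K=6$ gives $\langle g+g_2\rangle=O(s^{-6})$, since the faces drop out as $L\to\infty$. For large $S$ we have $\int_S^{4S}g\,ds\le4\int_S^{4S}\langle g\rangle\,ds$. The octave-averaged gain is thus of order exactly $\nu^{-12}$, which completes Theorem 1.

Real walls have a finite thickness. To treat them we use the causality of reflection, familiar from layer stripping \cite{SWG}. Consider any bounded grating and any $\ell>0$. Let $R_a$ solve the Riccati equation with $R_a(a)=0$, and let $F_{[a,e]}$ be the logarithmic amplification of the segment $[a,e]$. Since $D'=i(sA-H^T-B^*R_a)D$, we have, for real $s$,
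\begin{equation}
F_{[a,e]}={\rm Im}\int_a^eb^*\,(R_a)_{11}\,dz .
\label{trace}
\end{equation}
If $a\le a'\le z-\ell$, Eq.~(\ref{forget}) gives $R_a(z)-R_{a'}(z)=O(e^{-\eta\ell/2})$ throughout the lower half-plane. Moving the contour to $\eta\to\infty$ and using Eq.~(\ref{kernel}), we obtain the exact identity
\begin{equation}
\langle R_a(z)\rangle=\langle R_{a'}(z)\rangle .
\label{local}
\end{equation}
Cutting a crystal thus changes the averaged integrand of Eq.~(\ref{trace}) only within a distance $\ell$ of the cut, so
\begin{equation}
\big|\langle F_{[a,e]}\rangle-\langle F_{[a,a']}\rangle-\langle F_{[a',e]}\rangle\big|\le2\lambda\ell .
\label{add}
\end{equation}

To prove Theorem 3(a), enlarge $\lambda$ to cover both gratings and the whole intensity range. Cut the domain grating at walls into blocks of lengths between $L_0$ and $2L_0$. By Eq.~(\ref{lower}), for large $S$ and $L_0$, every wave on every block has $\mathcal F$ at least $3\gamma$ per unit length, where $\gamma$ is a positive constant times $S^{-2r}$. Fix such an $S$, and then fix $L_0\ge2\lambda\ell/\gamma$.

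On each block separately, compare a wave of the perturbed grating with the unperturbed wave that has the same entrance data. Here we first rotate the phase of $v$ to remove the accumulated difference of $\int\Delta$. By Gronwall's inequality the two waves, and then the two transfer matrices, are uniformly close when $\epsilon$ is small. The estimate is uniform in real $s$, because the transfer matrices have norm at most $e^{2\lambda L_0}$. As $|\det D|\ge1$, the two values of $F$ are also close, and each perturbed block has $\mathcal F$ at least $2\gamma$ per unit length. Joining the blocks with Eq.~(\ref{add}) gives $\mathcal F\ge\gamma L$ at every block end. Equation (\ref{leak}) and the reverse Fatou lemma now prove (a).

For (b), let $U_k$ be the interior of the set of smooth periodic gratings for which every wave with $1/k\le I\le k$ has $g>0$ at some $\nu>k$. Take any smooth periodic grating and any $m\ge1$. A periodic change of $\chi$ that is arbitrarily small in $C^{m-1}$ creates one wall of order $m$ per period. A sufficiently fine mollification stays close in $C^{m-1}$, and it lies in $U_k$ by (a). Each $U_k$ is therefore open and dense in $C^\infty$, and Baire's theorem applied to $\bigcap_kU_k$ proves (b).

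Equation (\ref{local}) also gives an explicit estimate at moderate frequencies. For real $s$ and $\tau=z-a$ we have $\|R_a\|=\tanh\theta_1\le\min(1,\lambda\tau)$. The $12$ component of Eq.~(\ref{ric}) gives $|(R_a)_{12}|'\le(2\sqrt2+1)\lambda^2\tau$, and hence $|(R_a)_{12}|\le2\lambda^2\tau^2$. The $11$ component then gives
\[
\Big|(R_a)_{11}-i\int_a^ze^{-is(z-y)}b(y)\,dy\Big|\le\tfrac13(4\sqrt2+1)\lambda^3\tau^3 .
\]
Choose $a=\max(0,z-\ell)$ and average over $s$. Both terms on the left are then unchanged if $a$ is replaced by $0$: the first by Eq.~(\ref{local}), the second because $\varphi$ is band limited. Substitution into Eq.~(\ref{trace}) yields
\begin{equation}
\bigg|\langle F\rangle-\frac12\Big\langle\Big|\int_0^Lb(z)e^{isz}dz\Big|^2\Big\rangle\bigg|\le3\lambda^4\ell^3L
\label{born}
\end{equation}
for every bounded grating and all $s$, $\ell$ and $L$. The averaged amplification thus follows the power spectrum of $b$, with an error controlled by the coupling over the length $\ell$, even when $\lambda L\gg1$. With $\ell$ equal to a few grating periods, this covers the short-period regime of Refs.~\cite{CB1,CB3}.

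In summary, a positive density of domain walls makes every nonzero plane wave of Eq.~(\ref{model}) linearly unstable, at every intensity and mismatch. This establishes the numerical conclusion of Ref.~\cite{CB1} and extends it to aperiodic gratings, nonperiodic waves and generic smooth periodic gratings. For step gratings the averaged gain has the $\nu^{-4}$ tail of Eq.~(\ref{tail}). Placing the walls at nodes of the SH can reduce it to order $\nu^{-12}$, but no further.

Some hypothesis on the grating is necessary. In a homogeneous medium the pure SH wave has squared growth rate $|\chi v|^2-(s+\Delta)^2/4$, and so is stable when $\Delta>2|\chi v|$. Our theorems do not settle every individual smooth grating, such as an exact sinusoid. They concern the paraxial model, and they are compatible with the practical stability over short distances found in Ref.~\cite{CB1}. Since MI can be observed in quadratic waveguides \cite{Fang}, the dependence of Eq.~(\ref{tail}) on the SH intensity at the walls offers a possible experimental test.

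\end{document}
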